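# The gap between optimal assignments and optimal tours with random costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the gap between the optimal tour and the optimal assignment in the asymmetric travelling salesman problem on $n$ cities with independent random costs. For exponential costs of mean one, $n$ times the gap converges in distribution and in mean to an explicit infinitely divisible law with mean $\kappa\approx2.84$. Convergence in distribution also holds for uniform costs. The previous upper and lower bounds, due to Frieze and Sorkin, differ by a factor $\log^2n$. The subtours of the optimal assignment resemble the clusters of a condensed particle system, and we count them by size-biased sampling. Each subtour contributes the price of breaking it at its cheapest city, and merging the pieces into one tour is asymptotically free.

## 1 Introduction

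In the asymmetric travelling salesman problem one is given costs $C_{ij}$ and looks for the cheapest cyclic permutation of $n$ cities. Allowing all permutations gives the assignment problem, which is solvable in polynomial time and is the classical lower bound in exact algorithms. The question of how much this relaxation loses for random costs goes back to Karp [9], who showed that the gap tends to zero for independent uniform costs on $[0,1]$. Karp and Steele [10] obtained $O(n^{-1/2})$, and Dyer and Frieze [4] obtained $O(\log^4n/(n\log\log n))$. Frieze and Sorkin [7] proved that the gap is $O(\log^2n/n)$ with high probability and that its expectation is at least of order $1/n$. To our knowledge these are still the best bounds, and the order of the gap has remained open.

The assignment problem is much better understood. Aldous [1] proved that the expected optimum tends to $\pi^2/6$, as predicted by Mézard and Parisi [12]. For exponential costs of mean one it equals $\sum_{k\le n}k^{-2}$, as shown by Linusson and Wästlund [11] and by Nair, Prabhakar and Sharma [14].

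We show that the gap has order exactly $1/n$ and identify its limit law. For exponential costs of mean one, the expected cost of the optimal tour is
$$\frac{\pi^2}{6}+\frac{\kappa-1}{n}+o\Big(\frac1n\Big),\qquad \kappa=-\int_0^\infty\log\Big(1-\frac{a}{e^a-1}\Big)\,da\approx2.84 .$$

Our count of the subtours uses size-biased sampling, as in the work of Jatuviriyapornchai, Chleboun and Grosskinsky [8] on the inclusion process. They describe a condensed phase through size-biased samples, and distinguish a hierarchical Poisson–Dirichlet regime from complete condensation in one cluster. The subtours of the optimal assignment form such a hierarchy, and a tour is a completely condensed configuration. We take a small sample of cities from every subtour. The sample is independent of the cost structure and determines the gap to leading order. The positions of the other cities remain random, and we use them to merge the subtours.

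Removing short subtours before merging long ones is the scheme of [4, 7]. What is new here is that the short subtours are removed at their exact optimal price, and that the long ones are merged at negligible cost. We also use an exact description of the dual optimum. Its spacing law is due to [14], the tree count is of the kind studied in [5], and a closely related change of variables is used by Mordant [13]. We include a proof of this description but claim no novelty for it.

Section 2 introduces the setting, Section 3 contains the main results and their proofs, and Section 4 discusses related models. Two auxiliary estimates are proved in the appendices.

## 2 Mathematical setting

### 2.1 Assignments, tours and slacks

From now on the $C_{ij}$, $1\le i,j\le n$, are independent exponential variables of **mean $n$**, so that the gap will be of order one. The cost of a permutation $\sigma$ is $\sum_iC_{i\sigma(i)}$. Let $A$ be the minimum over all permutations, attained almost surely at a unique $\rho$, and let $T$ be the minimum over cyclic permutations. The cycles of $\rho$ are called *subtours*, and $K$ is their number.

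**Definition 1.** The *slack* $s_i$ of city $i$ is the minimal cost of a permutation with $\sigma(i)\ne\rho(i)$, minus $A$. We put
$$S=\sum_{\text{subtours }\mathcal C}\ \min_{i\in\mathcal C}s_i .$$

Throughout, $n$ is large, $b>0$ is a small constant that may change from line to line, and $R=\log^2n$.

### 2.2 Size-biased sampling

Let $D_{ij}=C_{i\rho(j)}$. Permuting the columns of $C$ preserves its law, leaves $D$ unchanged and composes $\rho$ with a fixed permutation. Hence $\rho$ is uniform and independent of $D$. The slacks are functions of $D$.

As in [8, Section 2.3], pick a city uniformly, remove its subtour, and repeat. Each of the lengths $\tilde k_1,\tilde k_2,\dots$ obtained in this way is uniform between $1$ and the number of remaining cities. In particular, for any function $f$,
$$\mathbb E\sum_{\mathcal C}f(|\mathcal C|)=n\,\mathbb E\,\frac{f(\tilde k_1)}{\tilde k_1}=\sum_{k=1}^n\frac{f(k)}k. \tag{1}$$
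We use two classical consequences of this construction [2]. The numbers of subtours of lengths $k=1,2,\dots$ converge jointly to independent Poisson variables of means $1/k$. Also, $K$ is a sum of independent Bernoulli variables of means $1/i$, $i\le n$, so that $\mathbb P[K>\log^2n]\le e^{-\log^2n}$.

**Definition 2.** Let $k_0=\lceil\log^4n\rceil$. Given the lengths $\tilde k_1,\tilde k_2,\dots$, fix a permutation of $n$ *positions* with these cycle lengths, and mark $\min(k,k_0)$ positions on each cycle of length $k$. Generate $\rho$ by placing the cities on the positions with a uniform bijection. The *sample* $W$ consists of the cities on marked positions.

Given $D$ and the lengths, $W$ is a uniform sample without replacement. Given in addition the positions of its cities, the other cities are placed uniformly on the unmarked positions.

### 2.3 Potentials and the tight tree

Delete row $n$ of $C$. Almost surely there are *levels* $(t_i)_{i<n}$ and *potentials* $(v_y)_{y\le n}$, unique up to a common shift, with the following properties. The *reduced costs* $C_{iy}+t_i-v_y$ are nonnegative. Each row has exactly two *tight* entries, where the reduced cost vanishes. The $n-1$ pairs of tight columns form a spanning tree on the columns.

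For existence, minimize $\sum C_{iy}z_{iy}$ over $z\ge0$ with row sums $1$ and column sums $(n-1)/n$. The support of an optimal extreme point is a forest in the bipartite graph of rows and columns. It is connected because $n-1$ and $n$ are coprime, so it has $2n-2$ edges. Each row meets at least two of them, since the column sums are below $1$, and hence exactly two. A dual optimum is tight on these entries, and almost surely on no others.

For uniqueness, orient the tree towards a column $y$. This assigns the rows to the other columns by tight entries, so
$$\text{the optimal cost without row $n$ and column $y$ equals }\ \textstyle\sum_xv_x-\sum_{i<n}t_i-v_y. \tag{2}$$
This determines $v$ up to a shift, and $t_i=\max_y(v_y-C_{iy})$. We write $v_{(1)}<\dots<v_{(n)}$ for the ordered potentials and fix the shift by $v_{(\lceil n/2\rceil)}=0$.

Define $t_n$ by the same formula, and let $r$ be the column attaining the maximum. By (2), $\rho(n)=r$, and $\rho$ is obtained by orienting the tree towards $r$.

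We now identify each city $i$ with the pair formed by row $i$ and column $\rho(i)$, and call it a *vertex*. A vertex $x$ has a level $t_x$ and a potential $v_x\ge t_x$. The arc $x\to y$ has cost $c(x,y)\ge0$, the reduced cost of the row of $x$ in the column of $y$. Every vertex other than the *root* $r$ has one tight arc $x\to\varphi(x)$ to another vertex, and these arcs lead to $r$. This weighted digraph on the cities is a function of $D$. For any permutation $\gamma$ of the cities,
$$\text{cost}(\rho\circ\gamma)-A=c(\gamma):=\sum_xc(x,\gamma(x)). \tag{3}$$
Thus $s_x$ is the cost of the cheapest directed cycle through $x$.

Put
$$N(t)=\#\{y:v_y\ge t\},\qquad H(t)=\frac1n\sum_y(v_y-t)^+,$$
so that $H'=-N/n$. Let $\mathcal T$ be the $\sigma$-field generated by the potentials, the levels and the locations of the tight entries.

**Proposition 1.** *Label the vertices by their columns.*

*(i) The spacings $v_{(i+1)}-v_{(i)}$ are independent and exponential with means $\frac1i+\frac1{n-i}$.*

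*(ii) Given $v$ and $r$, consider the* independent model *in which the pairs $(t_x,\varphi(x))$, $x\ne r$, are independent,*
$$\mathbb P[t_x\le t]=e^{H(v_x)-H(t)}\quad(t\le v_x),$$
*and $\varphi(x)$ is uniform on $\{y:v_y\ge t_x\}$. The true law is this model conditioned on $\varphi$ having no cycles or fixed points. That event has probability $e^{-H(v_r)}/n$.*

*(iii) Given $\mathcal T$, the costs of the non-tight arcs are independent, and $c(x,y)-(t_x-v_y)^+$ is exponential with mean $n$.*

*Proof.* Fix the locations of the tight entries in the first $n-1$ rows. With one potential held at zero, the linear map from $(t,v)$ to the $2n-2$ tight costs has determinant $\pm1$. The other entries are constrained only by $C_{iy}>v_y-t_i$, and the same is true in row $n$. This gives (iii).

After its other entries are integrated out, a row with level $t$ and tight columns $x,y$ contributes the density $n^{-2}e^{-H(t)}\mathbf 1\{t\le v_x\wedge v_y\}$. Integrating over the levels gives each spanning tree a weight proportional to the product over its edges of
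$$g(x,y)=\int_{-\infty}^{v_x\wedge v_y}e^{-H(t)}\,dt .$$
The Laplacian of these weights is $\int e^{-H(t)}\mathcal L_t\,dt$, where $\mathcal L_t$ is the Laplacian of the complete graph on $\{y:v_y\ge t\}$. For $k<n$, consider the vector equal to $n-k$ at the column with potential $v_{(k)}$, to $-1$ at all higher columns and to $0$ at all lower ones. It is an eigenvector of $\mathcal L_t$, with eigenvalue $N(t)$ for $t\le v_{(k)}$ and $0$ otherwise. The nonzero eigenvalues of the Laplacian are therefore
$$\int_{-\infty}^{v_{(k)}}N(t)e^{-H(t)}\,dt=ne^{-H(v_{(k)})},\qquad k<n .$$
By the matrix-tree theorem and $H(v_{(n)})=0$, the total weight of spanning trees is $n^{n-2}\prod_xe^{-H(v_x)}$. The density of $v$ is proportional to this. Since
$$\sum_xH(v_x)=\sum_{i<n}\frac{i(n-i)}n\,\big(v_{(i+1)}-v_{(i)}\big),$$
we obtain (i).

Given $v$, the root is independent of the first $n-1$ rows. Orienting the tree towards $r$ writes the density as a product over $x\ne r$, restricted to acyclic $\varphi$. The factor of $x$ has total mass $ne^{-H(v_x)}$, and normalizing it gives the law in (ii). Dividing the total tree weight by $\prod_{x\neq r}ne^{-H(v_x)}$ gives $e^{-H(v_r)}/n$. ∎

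### 2.4 The slack distribution and the limit law

Let $\Phi(a)=a/(e^a-1)$ for $a>0$ and $\Phi(a)=1$ for $a\le0$. This function is Lipschitz, and $\Phi(a)\le e^{-a/2}$ for $a\ge0$. Call $v$ *regular* if $v_{(n)}-v_{(1)}\le22\log n$ and, for all $t$,
$$\Big|\frac{N(t)}n-\frac1{1+e^t}\Big|\le n^{-1/5},\qquad\big|H(t)-\log(1+e^{-t})\big|\le n^{-1/5}.$$

**Proposition 2.** *The potentials are regular with probability $1-O(n^{-10})$. For regular $v$, uniformly in $0\le a\le R$,*
$$\mathbb P[s_n>a\mid v]=\Phi(a)+O(n^{-1/6}). \tag{4}$$
*Moreover, the event $\mathcal E=\{\max_is_i<R\}$ has probability $1-O(n^{-9})$.*

*Proof.* By Proposition 1(i), $v_{(n)}-v_{(1)}$ is a sum of two variables, each distributed as the maximum of $n-1$ standard exponentials. This gives the bound on the range. By Bernstein's inequality, with probability $1-e^{-n^b}$,
$$v_{(k)}=\log\frac k{n-k}+O(n^{-1/4})\qquad\text{for all }n^{3/4}\le k\le n-n^{3/4}.$$
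Then $N(t)/n=(1+e^t)^{-1}+O(n^{-1/4})$ for all $t$. Integration gives the bound on $H$, with error $O(n^{-1/4}\log n)$.

By (2), $s_n$ is the difference between the two largest values of $v_y-C_{ny}$. Summing over the location of the largest value and integrating over its size gives
$$\mathbb P[s_n>a\mid v]=e^{a/n}\int\frac{N(t)}n\,e^{-H(t-a)}\,dt=\int\frac{dt}{(1+e^t)(1+e^{a-t})}+O(n^{-1/6}).$$
The last integral equals $\Phi(a)$.

Finally, $s_n$ is at most $v_{(n)}-v_{(1)}$ plus the second smallest entry of row $n$. Hence $\mathbb P[s_n\ge R]=O(n^{-10})$, and all slacks have the same law. ∎

To define the limit, let $\xi_k$ be Poisson with mean $1/k$ and let $\mathbb P[Y_{k,l}>a]=\Phi(a)^k$, with all variables independent. Put
$$G=\sum_{k\ge1}\sum_{l=1}^{\xi_k}Y_{k,l}.$$
Equivalently, $G$ is the sum of the points of a Poisson process on $(0,\infty)$ with on average $\Psi(a)=-\log(1-\Phi(a))$ points above $a$. Thus $0<G<\infty$ almost surely, and
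$$\mathbb E\,e^{-\lambda G}=\exp\Big(-\lambda\int_0^\infty e^{-\lambda a}\Psi(a)\,da\Big),\qquad\mathbb E\,G=\kappa .$$

## 3 The gap between assignments and tours

The results of this section are the following.

1. The sampled cities lie on disjoint short cycles whose costs are almost equal to their slacks (Proposition 4).
2. The empirical tail distribution of the slacks converges to $\Phi$ (Proposition 5).
3. The gap satisfies $\mathbb E|T-A-S|\to0$ (Theorem 1).
4. The gap converges to $G$ in distribution and in mean (Theorem 2).

We use the scales
$$L=\lceil n^{1/100}\rceil,\qquad B=L^5,\qquad\delta=\log^{-5}n,\qquad\varepsilon=(\log n)^{-1/2}.$$
An arc is *light* if its cost is at most $R$. A vertex is *high* if $v_x\ge\log\delta$, and *active* if $t_x\le\log\delta$. For regular $v$, all but $2\delta n$ vertices are high. Given $\mathcal T$, a non-tight arc from an active vertex to a high vertex has exponential cost with mean $n$.

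### 3.1 Geometry of the tight tree

**Proposition 3.** *With probability $1-O(n^{-10})$, $v$ is regular and the following hold.*

*(a) $v_y-t_x\le62\log n$ for all $x,y$.*

*(b) For all $y$ and $h\ge1$, at most $h^2\log^3n$ vertices reach $y$ within $h$ steps of $\varphi$.*

*(c) Let $I$ be an arithmetic progression of at least $L$ nonnegative integers, and suppose that the vertices $\varphi^i(x)$, $i\in I$, exist and differ from $r$. Then at least $\delta|I|/4$ of them are active, and at least $|I|/4$ have level at most $0$.*

*(d) Every tree on $B$ vertices whose arcs are light and directed towards one vertex contains at least $B/2$ high vertices.*

*Proof.* Fix a regular $v$ and a root. The conditioning event in Proposition 1(ii) has probability at least $n^{-23}$. It therefore suffices to obtain failure probabilities $O(n^{-33})$ in the independent model, with the other arc costs attached as in Proposition 1(iii).

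Since $H(v_{(1)}-z)=H(v_{(1)})+z$ for $z\ge0$, we have $\mathbb P[t_x<v_{(1)}-z]\le e^{-z}$. Taking $z=40\log n$ gives (a) for $x\ne r$. For the root, use directly that $\mathbb P[t_n\le t\mid v]=e^{-H(t)}$. The same identity for $H$ gives
$$\mathbb P[\varphi(x)=y]=\frac1n\int_{-\infty}^{v_x\wedge v_y}e^{H(v_x)-H(t)}\,dt\le\frac{23\log n}n. \tag{5}$$

For (b), we may assume $h\le n$. Let $m=\lceil\log n\rceil$, choose $m$ independent uniform vertices, and reveal their first $h$ steps one path after another. To reach $y$, a path must start in the set formed by $y$ and the earlier paths, or enter it by a newly revealed step. By (5), this has conditional probability $O(mh^2\log n/n)$. So the number of vertices in (b) has $m$-th moment at most $(O(h^2\log^2n))^m$. Markov's inequality bounds the failure probability by $(O(1/\log n))^m=O(n^{-50})$, and we sum over $y$ and $h$.

For (c), reveal the path from $x$ until it reaches $r$ or repeats a vertex. Each new vertex is active with conditional probability at least $e^{-H(\log\delta)}\ge\delta/2$. It has level at most $0$ with conditional probability at least $e^{-H(0)}\ge2/5$. Chernoff's bound gives failure probability $e^{-b\delta L}$, and there are only polynomially many choices of $x$ and $I$.

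For (d), the arcs of such a tree have distinct tails. By (5) they are all light with probability at most $(2R/n)^{B-1}$. The expected number of trees violating (d) is at most
$$\frac{2^B(2\delta)^{B/2}n^B}{B!}\,B^{B-1}\Big(\frac{2R}n\Big)^{B-1}\le n\big(4eR\sqrt{2\delta}\big)^B .$$
This is $O(n^{-33})$ because $R\sqrt\delta\to0$. ∎

### 3.2 Disjoint cheap cycles

Let $d(x,j)$ be the minimal cost of a directed path from $x$ to $j$. Let $\tau_j$ be the minimum of $R$ and the $B$-th smallest value of $d(\cdot,j)$. Put
$$O_j=\{x:d(x,j)<\tau_j\},$$
so that $|O_j|<B$.

**Definition 3.** A set $W$ of vertices is *separated* if the sets $O_j$, $j\in W$, are disjoint and do not contain $r$, and no light arc leads from $j$ into $O_j$ for any $j\in W$.

If $W$ is separated and $\gamma$ moves every vertex of $J\subset W$, then
$$c(\gamma)\ge\sum_{j\in J}\tau_j. \tag{6}$$
Indeed, for $j\in J$ with $\tau_j>0$, follow the cycle of $\gamma$ backwards from $j$. If it leaves $O_j$, the part from the first outside vertex to $j$ costs at least $\tau_j$. Otherwise it contains an arc from $j$ into $O_j$, which costs more than $R\ge\tau_j$. In both cases we have counted only arcs ending in $O_j$, and these sets are disjoint. In particular, $s_j\ge\tau_j$ for $j\in W$.

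**Proposition 4.** *Let $W$ be a uniform set of $w\le\log^7n$ vertices, independent of $D$. With probability $1-O(n^{-b})$, $W$ is separated, and there are pairwise vertex-disjoint directed cycles $\Gamma_j$ ($j\in W$) and $\Delta_1,\Delta_2,\dots$ with the following properties.*

*(a) $\Gamma_j$ contains $j$, has between $2$ and $2B$ vertices, and costs at most $\tau_j+L^{-1/5}$.*

*(b) Each $\Delta_i$ has at least $L^{14}$ vertices and costs at most $\varepsilon$. Together they have at most $L^{31}$ vertices. The sum of $1/|\Delta_i|$ over the cycles of even length is at least $b\sqrt{\log n}$, and so is the sum over those of odd length.*

*Proof.* The event depends only on $(D,W)$, so we may take $W$ independent of $C$. Condition on $\mathcal T$, and assume regularity and Proposition 3(a)–(c). A *segment* is a set $\{y,\varphi(y),\dots,\varphi^{L-1}(y)\}$ not containing $r$. Let $P_j$ be the segment starting at $\varphi(j)$.

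*Step 1: separation.* Explore backwards from $j$ by Dijkstra's algorithm. Starting from $\{j\}$, repeatedly add the outside vertex $x$ minimizing $c(x,y)+d(y,j)$ over $y$ in the current set, together with the minimizing arc. Stop when there are $B$ vertices, or when the next distance would exceed $R$. The resulting *ball* $\mathcal B_j$ contains $O_j$, and $d(\cdot,j)\le\tau_j$ on it. The exploration uses only arcs into $\mathcal B_j$.

Choose the vertices of $W$ one at a time. When $j$ is chosen, let $Z$ consist of $r$ and all earlier balls and segments $P_{j'}$. Put
$$Y_0=\{\varphi^i(x):x\in Z,\ 0\le i\le B\},\qquad Y=Y_0\cup\{\varphi^i(j):0\le i\le L+B\},$$
omitting iterates that do not exist. Then $|Z|=O(wB)$ and $|Y|=O(wB^2)$. We require that

- $j\notin Y_0$, and the first $L$ steps from $j$ avoid $Z$;
- no vertex added to $\mathcal B_j$ receives a non-tight light arc from $Y$.

Following tight arcs of the exploration tree from $x\in\mathcal B_j$, we arrive within $B$ steps either at $j$ or at a vertex that was added by a non-tight light arc. As long as the requirements hold, a vertex of the second kind is not in $Y$. By the definition of $Y$, it follows that $x\notin Z\cup P_j$.

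In particular, the arcs into $x$ have not been examined when $x$ is added. So $x$ violates the second requirement with conditional probability at most $|Y|R/n$. The first requirement fails with probability $O((|Y|+|Z|L^2\log^3n)/n)$, by Proposition 3(b). The total failure probability is $O(w^2B^3R/n)=O(n^{-1/2})$.

Outside this event all balls and segments $P_j$ are disjoint and avoid $r$. Since $j\in Y$ and $\varphi(j)\in P_j$, no light arc leads from $j$ into $\mathcal B_j$. Thus $W$ is separated. On $\mathcal E$ we then have $\tau_j\le s_j<R$, so each ball has $B$ vertices. By Proposition 3(d), with probability $1-O(n^{-10})$ at least half of the vertices of each ball are high.

From now on condition on $\mathcal T$, $W$ and the exploration histories only, that is, on the vertices and arcs added and their distances. These data determine whether the balls and the $P_j$ are disjoint and whether each ball has $B/2$ high vertices. We assume that both hold.

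The costs of non-tight arcs with tails outside the balls remain independent. If $x$ is active and outside the balls, and $y\in\mathcal B_j$ is high, we have learned only that $c(x,y)+d(y,j)\ge\tau_j$. The excess over $\tau_j$ is exponential with mean $n$.

Arcs into vertices outside the balls have not been examined. We write the exponential part of each such non-tight cost as $\min(X',X'')$, with $X'$ and $X''$ independent and exponential of mean $2n$.

*Step 2: the cycles $\Gamma_j$.* Put $\eta=L^{-1/4}$. For each $j$ in turn we grow a tree of disjoint segments, starting from $P_j$, in breadth-first order until it has $\lceil n/L^5\rceil$ segments. Let $Z$ now consist of $r$, the balls, all the $P_{j'}$ and the segments created so far. Then $|Z|\le3wn/L^4$. Call $y$ *free* if it is high and its segment avoids $Z$. By Proposition 3(b), at least $n/2$ vertices remain free throughout.

To process a segment $P$, scan all vertices $y$ in a fixed order. If $y$ is currently free and some arc from an active vertex of $P$ to $y$ is tight or has $X'\le\eta$, make the segment of $y$ a child of $P$. Stop at $\lceil L^{1/2}\rceil$ children.

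The segment $P$ has at least $\delta L/4$ active vertices, and no arc is examined twice. Each free $y$ therefore succeeds with conditional probability at least $\delta L^{3/4}/(16n)$. By Chernoff's bound, $P$ obtains all its children except with probability $e^{-b\delta L^{3/4}}$. We take a union bound over all segments. Since $L^{1/2}\ge n^{1/200}$, each tree has depth at most $200$.

The tree of $j$ contains at least $\delta n/(4L^4)$ active vertices $x$, and $\mathcal B_j$ contains at least $B/2$ high vertices $y$. Except with probability
$$\exp\Big(-\frac{\delta n}{4L^4}\cdot\frac B2\cdot\frac\eta n\Big)=e^{-\delta L^{3/4}/8},$$
one of these pairs satisfies $c(x,y)+d(y,j)\le\tau_j+\eta$. Go from $j$ through the tree of segments to $x$, then to $y$, and then inside $\mathcal B_j$ back to $j$. This is a simple cycle with at most $B+201L\le2B$ vertices and cost at most $\tau_j+201\eta\le\tau_j+L^{-1/5}$. The cycles for different $j$ are disjoint.

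*Step 3: the cycles $\Delta_i$.* We perform one round for each parity and each $p$ with $L^{14}\le2^p\le L^{15}$. Let $I$ be the set of integers of that parity in $[2^p,2^{p+1})$. Let $Z$ now consist of $r$, the balls, the $\Gamma_j$ and the $\Delta_i$ found so far. The stopping rule below keeps $|Z|\le L^{31}$.

Call $y$ free if $v_y\ge0$ and $\varphi^i(y)\notin Z$ for $0\le i<2^{p+1}$. By Proposition 3(b), the second condition excludes at most $L^{62}$ vertices, so at least $n/3$ vertices remain free.

For free $y$, Proposition 3(c) gives at least $2^{p-3}$ values $\ell\in I$ for which $x=\varphi^{\ell-1}(y)$ has level at most $0$. If one of these arcs $x\to y$ has $X''\le\varepsilon$, it closes the tight path from $y$ to $x$ into a cycle with $\ell$ vertices and cost at most $\varepsilon$. This happens with conditional probability at least $2^p\varepsilon/(32n)$, since different rounds examine different arcs.

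Scan the vertices as before, and stop at $\lceil2^p\varepsilon/200\rceil$ cycles. Chernoff's bound shows that this number is reached except with probability $e^{-b2^p\varepsilon}$. Each round contributes at least $\varepsilon/400$ to the sum of $1/|\Delta_i|$, and there are at least $b\log n$ rounds of each parity. This proves (b). ∎

### 3.3 The empirical distribution of slacks

Let $\hat\Phi(a)=\frac1n\#\{i:s_i>a\}$.

**Proposition 5.** *Uniformly in $0\le a\le R$, we have $\mathbb E|\hat\Phi(a)-\Phi(a)|=O(n^{-b})$.*

*Proof.* Replace row $n$ by an independent copy, and let $s'_j$ be the new slacks. For an independent uniform city $j$, we claim that
$$\mathbb P[s'_j<s_j-L^{-1/5}]=O(n^{-b}). \tag{7}$$
By Proposition 4 we may assume that $\{j\}$ is separated and $s_j\le\tau_j+L^{-1/5}$. It is then enough to show that $s_j'\ge\tau_j$, and we may suppose that $\tau_j>0$.

The potentials and the unoriented tree do not change. Since $|O_j|<B$, with probability $1-O(BR/n)$ the new row has all its entries in the columns of $O_j$ above $2R$. By Proposition 3(a) for the new matrix, its reduced costs in these columns then exceed $R$. In particular, the new root $r'$ is not in $O_j$.

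If $\varphi(x)\in O_j$, then $x\in O_j$. So the tree path from $r'$ to $r$ avoids $O_j$. The new optimal assignment differs from the old one only along this path. Hence the vertices of $O_j$ and the arcs between them are unchanged.

An arc from outside $O_j$ to $y\in O_j$ still costs at least $\tau_j-d(y,j)$, because it comes from an old row outside $O_j$ or from the new row. The argument for (6) now gives $s'_j\ge\tau_j$, which proves (7).

Given the first $n-1$ rows, $s'_j$ and $s_n$ are independent. By symmetry of the rows, (7) and (4),
$$\mathbb E\,\hat\Phi(a)^2=\mathbb P[s_j>a,\ s_n>a]\le\mathbb P[s'_j>a-L^{-1/5},\ s_n>a]+O(n^{-b})\le\Phi(a)^2+O(n^{-b}).$$
Since $\mathbb E\,\hat\Phi(a)=\Phi(a)+O(n^{-b})$, the result follows. ∎

### 3.4 Merging the subtours

**Theorem 1.** *As $n\to\infty$, $\ \mathbb E\,|T-A-S|\to0$.*

*Proof.* Let $W$ be the sample of Definition 2. For each subtour $\mathcal C$, let $j(\mathcal C)$ be a sampled city of smallest slack, and put $S_W=\sum_{\mathcal C}s_{j(\mathcal C)}$. Let $S_{\le k}$ be the part of $S$ coming from subtours of length at most $k$. Then $S_{\le k}\le S\le S_W$.

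Given $D$, a sample of $l$ cities has all slacks above $a$ with probability at most $\hat\Phi(a)^l$. By Proposition 5 and $\Phi(a)\le e^{-a/2}$, its smallest slack has expectation on $\mathcal E$ at most $2/l+O(lRn^{-b})$. The size-biased identity (1) gives, uniformly in $1\le k\le k_0$,
$$\mathbb E[S_W-S_{\le k};\ \mathcal E]\le\sum_{l=k+1}^n\frac1l\Big(\frac2{l\wedge k_0}+O(k_0Rn^{-b})\Big)\le\frac2k+o(1). \tag{8}$$

Assume that $K\le\log^2n$, so that $|W|\le\log^7n$, and that the conclusion of Proposition 4 holds. Choose its cycles by a fixed rule depending on $(D,W)$ only. We then have
$$\tau_j\le s_j\le\tau_j+L^{-1/5}\qquad(j\in W).$$

*Lower bound.* If $\rho\circ\gamma$ is a tour, then $\gamma$ moves a city of every subtour of length at most $k_0$. All cities of these subtours are sampled. By (3) and (6),
$$T-A\ge S_{\le k_0}-KL^{-1/5}. \tag{9}$$

*Removing the short subtours.* Let $\gamma$ be the product of the disjoint cycles $\Gamma_{j(\mathcal C)}$, and put $\rho_1=\rho\circ\gamma$. Call the cities moved by $\gamma$ *cuts*. There are at most $L^6$ cuts. Let $Q$ be the set of cuts other than the $j(\mathcal C)$. It is disjoint from $W$, and $\gamma(j(\mathcal C))\in Q$ for every $\mathcal C$.

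Put $m=\lfloor n/L^{13}\rfloor$ and reveal the positions of the cities in $Q$. They are uniform among the unmarked positions. Except with probability $O(L^{12}m/n)=O(1/L)$, no city of $Q$ is within $m$ steps of $\rho$, in either direction, of another cut.

On this event every cycle of $\rho_1$ has length at least $m$. To see this, note that such a cycle contains a cut $z$, since every subtour does. After $z$, it follows $\rho$ from $\gamma(z)$ to the next cut $z'$. If $\gamma(z)$ or $z'$ lies in $Q$, this stretch has more than $m$ steps. Otherwise $z'=j(\mathcal C)$ for some $\mathcal C$. Then $\gamma(z')\in Q$, and the following stretch has more than $m$ steps.

*Merging the long cycles.* As a permutation of the positions, $\rho_1$ is now determined, and it has at most $2L^{13}$ cycles. Consider those $\Delta_i$ whose length has the same parity as the number of cycles of $\rho_1$. Reveal the positions of their cities, one $\Delta_i$ at a time.

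Fewer than $m/2$ positions are ever revealed. So, conditionally on the past, a cycle $\Delta=\Delta_i$ of length $\ell\ge L^{14}$ meets every cycle of $\rho_1$ with probability at least
$$1-2L^{13}e^{-\ell m/(2n)}\ge\tfrac12 .$$
Given the set of its positions, $\Delta$ is a uniform cyclic permutation of that set.

Suppose that $\Delta$ meets every cycle, and let $\alpha$ be the first-return map of $\rho_1$ to this set. Then $\alpha$ has as many cycles as $\rho_1$, so it is even by our choice of parity. Moreover, $\rho_1\circ\Delta$ is a tour if and only if $\alpha\circ\Delta$ is an $\ell$-cycle. By Proposition 7 in Appendix B, this has probability at least $1/(4\ell)$.

Each $\Delta_i$ thus produces a tour with conditional probability at least $1/(8|\Delta_i|)$. By Proposition 4(b), all of them fail with probability at most $e^{-b\sqrt{\log n}}$. As $\Delta_i$ is disjoint from $\gamma$, a success gives
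$$T-A\le S_W+KL^{-1/5}+\varepsilon. \tag{10}$$

*Conclusion.* With probability $1-O(e^{-b\sqrt{\log n}})$, the event $\mathcal E$ holds and, by (9) and (10),
$$|T-A-S|\le S_W-S_{\le k_0}+2\varepsilon .$$
By (8), the contribution of this event to the expectation tends to zero.

Except with probability $O(n^{-9})$, we have $S\le KR\le\log^4n$, and $T-A\le\log^{13}n$ by Proposition 6 in Appendix A. The event that these bounds hold but the previous one fails contributes $O(e^{-b\sqrt{\log n}}\log^{13}n)=o(1)$.

On the remaining event we bound $T$ and $S$ by $n\sum_{i,j}C_{ij}$, whose $L^2$ norm is $O(n^4)$. By Cauchy–Schwarz its contribution is $O(n^{-1/2})$. ∎

### 3.5 The limit law

**Theorem 2.** *As $n\to\infty$, $T-A$ converges in distribution to $G$, and $\mathbb E[T-A]\to\kappa$.*

*Proof.* By Theorem 1 it suffices to treat $S$. As in the last step of its proof, $\mathbb E[S;\mathcal E^c]\to0$.

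Fix $k$. The numbers of subtours of lengths at most $k$ converge to $(\xi_1,\dots,\xi_k)$. Their cities form a uniform sample independent of $D$, so by Proposition 5 their slacks converge jointly to independent variables with tail $\Phi$. Hence $S_{\le k}$ converges in distribution to the sum of the first $k$ terms of $G$. By (1) and Proposition 5,
$$\mathbb E[S_{\le k};\ \mathcal E]=\sum_{l\le k}\frac1l\int_0^R\mathbb E\,\hat\Phi(a)^l\,da+o(1)\longrightarrow\sum_{l\le k}\frac1l\int_0^\infty\Phi(a)^l\,da .$$
Now let $k\to\infty$ and use (8). ∎

Dividing the costs by $n$ and using $\sum_{k\le n}k^{-2}=\pi^2/6-1/n+O(n^{-2})$ gives the expansion stated in the introduction. The next result covers the uniform costs of [4, 7, 9, 10].

**Corollary 1.** *Let the costs be independent and nonnegative, with a common density satisfying $f(x)=1+O(x)$ as $x\downarrow0$. Then $n$ times the gap between the optimal tour and the optimal assignment converges in distribution to $G$.*

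*Proof.* Multiply the costs by $n$ and truncate them at $x_0=\log^{14}n$. The squared Hellinger distance between a truncated entry and a truncated exponential entry is $O(x_0^3/n^3)$. Since there are $n^2$ entries, the two truncated matrices can be coupled to agree with probability tending to one.

Use the potentials and levels of the exponential matrix for both. By Propositions 3(a) and 6, with probability tending to one every entry of size at least $x_0$ has reduced cost greater than $T-A$, in both matrices. The optimal assignment and the optimal tour of the exponential matrix avoid these entries. By (3), they remain optimal for the other matrix, with the same costs. ∎

## 4 Discussion

### 4.1 Summary

For costs of order one, the gap between the optimal tour and the optimal assignment has order exactly $1/n$. To leading order it is the sum, over all subtours, of the smallest slack on the subtour. This sum can be computed from $n+1$ assignment problems, so the value of the optimal tour can be found in polynomial time with mean error $o(1/n)$.

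The form of the limit reflects the size-biased identity (1). There are on average $1/k$ subtours of length $k$, and breaking one of them costs on average at most about $2/k$ in the units of Section 2. The resulting series converges. The Poisson–Dirichlet part of the cycle structure carries almost all the cities but does not contribute to the limit.

### 4.2 Other models

Some formulations forbid fixed points in the assignment relaxation. Apply (6) and the cycles $\Gamma_j$ to the fixed points of $\rho$ only. The argument of Section 3.4 shows that no new fixed points are created, so that forbidding them raises $A$ by $S_{\le1}+o(1)$ with high probability. The limit of the gap is then $G$ without its term $k=1$, with mean $\kappa-\pi^2/6\approx1.19$.

For symmetric costs the natural relaxation is the minimum 2-factor, and Frieze [6] proved that the corresponding gap tends to zero. We do not treat this case. The independence of $\rho$ and $D$ has no direct analogue there, and the dual problem involves odd-set constraints.

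## Appendix A. A rough bound on the gap

The following estimate is weaker than that of [7], but has the failure probability needed for convergence in mean.

**Proposition 6.** $\mathbb P[T-A>\log^{13}n]=O(n^{-10})$.

*Proof.* Condition on $\mathcal T$, which determines $\rho$. Assume that $v$ is regular and $2\le K\le\log^2n$. Call an arc *usable* if it costs at most $\log^9n$. By Proposition 1(iii), arcs are usable independently, each with probability at least $1-e^{-p}$, where $p=\log^9n/(2n)$.

Let $\ell$ be the least odd integer above $2\log n$, and put $h=\lfloor n/(4\log^5n)\rfloor$, so that $ph\ge\log^3n$. The longest subtour has at least $n/\log^2n$ cities. For each other subtour $\mathcal C$, choose a city $j\in\mathcal C$ and reserve a separate block of $\ell$ consecutive intervals $I_1,\dots,I_\ell$ of the longest subtour, each with $h$ cities.

Follow usable arcs from $j$ through $I_1,\dots,I_\ell$. If $m\ge1$ vertices are reached at one stage, the number reached at the next dominates a binomial variable with mean
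$$h(1-e^{-pm})\ge0.6\min(m\log^3n,\,h).$$
It is therefore at least $\min(2m,h/2)$, except with probability $e^{-b\log^3n}$. So at least $h/2$ vertices of $I_\ell$ are reached, and one of them has a usable arc to $j$ except with probability $e^{-ph/2}$.

This gives a cycle $(j\ x_1\ \cdots\ x_\ell)$ of usable arcs with $x_i\in I_i$. Compose $\rho$ with it. Since $\ell$ is odd, the new permutation passes through the block in the order
$$x_1,\ x_3,\ \dots,\ x_\ell,\ j,\ x_2,\ x_4,\ \dots,\ x_{\ell-1}$$
and then leaves it, having visited all cities of the block and of $\mathcal C$. Doing this for every $\mathcal C$ gives a tour. By (3), its cost exceeds $A$ by at most $K(\ell+1)\log^9n\le\log^{13}n$. ∎

## Appendix B. Products with a long cycle

Boccara [3] proved the following formula (see also [15]). If $\alpha\in S_\ell$ has cycle lengths $\lambda_1,\lambda_2,\dots$, the number of ways to write it as an ordered product of two $\ell$-cycles is
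$$(\ell-1)!\int_0^1F(z)\,dz,\qquad F(z)=\prod_i\big(z^{\lambda_i}-(z-1)^{\lambda_i}\big).$$

**Proposition 7.** *If $\alpha\in S_\ell$ is even and $\Delta$ is a uniform $\ell$-cycle, then $\alpha\circ\Delta$ is an $\ell$-cycle with probability at least $1/(4\ell)$.*

*Proof.* The probability equals $\int_0^1F$. Since $\alpha$ is even, $F(1-z)=F(z)$. On $[1/2,1]$ every factor is nonnegative.

Let $z\ge1-1/(2\ell)$. A factor with odd $\lambda_i$ is at least $z^{\lambda_i}$, and one with even $\lambda_i$ is at least $z^{\lambda_i}(1-\ell^{-2})$. Hence
$$F(z)\ge z^\ell(1-\ell^{-2})^{\ell/2}\ge\tfrac14 .$$
Integrating over this interval and its mirror image gives the claim. ∎
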